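# Large-Data Modified Scattering for the 3D Hartree Equation in Unbounded Domains: Obstacles, Convex Domains and Gliding Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the defocusing Hartree equation in unbounded domains of $\mathbb R^3$, with a Dirichlet condition for the wave function and a Neumann condition for the potential. We prove modified scattering for all data of finite energy and variance in two settings: outside a star-shaped obstacle, and inside any convex domain lying within distance $O(|x|^\theta)$, $\theta<\frac12$, of a solid asymptotic cone. No smallness or symmetry is assumed, and the convex domain need not be smooth. The exponent $\frac12$ is optimal. For each $\theta>\frac12$ there are a smooth convex domain and an open set of data, accumulating at zero, for which most of the mass glides along the boundary forever and modified scattering fails.

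## 1. Introduction

### 1.1. Asymptotic behavior in unbounded domains

We consider the Schrödinger–Poisson system in a domain $\Omega\subset\mathbb R^3$,
$$i\partial_tu+\tfrac12\Delta u=\lambda Vu,\qquad -\Delta V=|u|^2,\qquad u=\partial_nV=0\ \text{ on }\partial\Omega, \tag{1.1}$$
where $n$ is the outward normal. The data belong to
$$\Sigma=\{u\in H^1_0(\Omega):xu\in L^2(\Omega)\}.$$
The case $\lambda>0$ is defocusing. Complex conjugation and a rescaling of time convert the equation to the convention of [PX].

Pausader and Xie [PX] proved small-data modified scattering in the half-space. They asked whether the theory extends to more general domains, in particular to unbounded convex ones. We answer this question for the defocusing problem (1.1) and data of arbitrary size. We treat two classes of domains.

**(E) Exterior domains.** Here $\Omega=\mathbb R^3\setminus\mathcal O$, where $\mathcal O$ is a smooth compact obstacle, star-shaped about the interior point $0$. We set $\Omega_\infty=\mathbb R^3$ and $\theta=A=0$.

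**(C) Convex domains.** Here $\Omega=\{x_1>f(x')\}$, where $f:\mathbb R^2\to\mathbb R$ is convex and Lipschitz, with $f(0)=0$. Up to a rigid motion, every convex domain other than $\mathbb R^3$ whose asymptotic cone has nonempty interior is of this form. The cone is
$$\Omega_\infty=\{x_1>f_\infty(x')\}\subset\Omega,\qquad f_\infty(x')=\lim_{t\to\infty}t^{-1}f(tx').$$
We say that $\Omega$ has *order* $\theta\in[0,1)$ if, for some $A\ge0$,
$$0\le f_\infty(x')-f(x')\le A\langle x'\rangle^\theta. \tag{1.2}$$
For example, polyhedral domains and the interior of a sheet of a hyperboloid have order $0$.

**Theorem 1.** *Let $\Omega$ be of class (E), or of class (C) and of order $\theta<\frac12$, and let $\lambda>0$. Every $u_0\in\Sigma$ generates a unique global solution $u\in C(\mathbb R;\Sigma)$ of (1.1), and $\|u(t)\|_{L^6}\lesssim t^{-1/2}$ for $t\ge1$. There exist $h_\infty\in L^2(\Omega_\infty)$ and $\phi_\infty\in\dot H^1(\Omega_\infty)$, with $\|h_\infty\|_{L^2}=\|u_0\|_{L^2}$ and, in the weak sense,*
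$$-\Delta\phi_\infty=|h_\infty|^2\ \text{ in }\Omega_\infty,\qquad \partial_n\phi_\infty=0\ \text{ on }\partial\Omega_\infty, \tag{1.3}$$
*such that, as $t\to\infty$,*
$$u(x,t)=t^{-\frac32}e^{i\frac{|x|^2}{2t}}\,h_\infty(x/t)\,e^{-i\lambda\phi_\infty(x/t)\log t}+o_{L^2}(1). \tag{1.4}$$

The functions $u$ and $h_\infty$ are extended by zero outside their domains. The second result shows that the restriction on $\theta$ reflects the true dynamics.

**Theorem 2.** *Let $\frac12<\theta\le\frac58$ and $\alpha=\frac{2-\theta}3<\frac12$. There is a smooth domain of class (C) and order $\theta$ with the following property. Given $\lambda\ge0$, $M>0$ and $0<\varepsilon<1$, there exist $R>0$ and an open set $\mathcal U\subset\Sigma$ such that every solution with $u_0\in\mathcal U$ satisfies*
$$\liminf_{t\to\infty}\int_{\operatorname{dist}(x,\partial\Omega)\le Rt^{\alpha}}|u(x,t)|^2\,dx\ \ge\ (1-\varepsilon)\|u_0\|_{L^2}^2. \tag{1.5}$$
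*The set $\mathcal U$ contains data of every mass in $(0,M]$, and $0$ lies in its closure. For $u_0\in\mathcal U$, every $h\in L^2(\mathbb R^3)$ and every real phase $S(x,t)$,*
$$\liminf_{t\to\infty}\big\|u(t)-t^{-\frac32}e^{iS(x,t)}h(x/t)\big\|_{L^2}^2\ \ge\ (1-\varepsilon)\|u_0\|_{L^2}^2. \tag{1.6}$$

**Remark 1.1.**

- A domain of order $\theta$ also has every larger order. Hence Theorem 1 is false for every $\theta>\frac12$, even for small data.
- The solutions of Theorem 2 stay close to an explicit wave, given in (5.6), which disperses in two directions and has an Airy profile in the third. This is a scattering channel with no counterpart in the half-space.
- We do not treat the endpoint $\theta=\frac12$, the focusing sign, or Robin conditions on curved boundaries. Theorem 1 gives neither a rate in (1.4) nor the sharp $L^\infty$ decay.

#### 1.1.1. The exponent $\frac12$

The threshold has a simple heuristic explanation. Suppose that the boundary has curvature $r^{\theta-2}$ at distance $r$. A wave moving along it at unit speed is pressed against it by a centrifugal force of size $t^{\theta-2}$. The bound states of this force have width $t^{(2-\theta)/3}$, while free dispersion acts on the scale $t^{1/2}$. For $\theta>\frac12$ the bound states are narrower than this scale, and they are transported adiabatically.

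### 1.2. Prior work

In $\mathbb R^3$, small-data modified scattering goes back to [HN, HNO]; see also [KP, VH, PX]. For large defocusing data, the pseudoconformal law gives decay estimates [HO]. Recently Xie [X] proved modified scattering for arbitrary finite-energy, finite-variance data in $\mathbb R^3$, including with repulsive external potentials. This is the closest earlier result to Theorem 1. From [X] we take the use of the integrated dissipation of the rescaled energy, and the idea of testing against an amplitude truncation of the profile.

With a boundary, the only earlier modified scattering theorem for (1.1) that we know of is the small-data result of [PX] for the Robin half-space. The Vlasov–Poisson system in convex domains is studied in [HPS], and linear scattering with noncompact boundaries in [C]. Multiplier estimates outside star-shaped obstacles go back to Morawetz [M]; see [PV] for Schrödinger equations. Modulated energies were introduced by Brenier [Br].

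Whispering gallery modes are classical [BB], and they cause losses in dispersive estimates inside convex domains [ILP]. Yafaev [Y] showed that transverse bound states can destroy asymptotic completeness in linear potential scattering. Theorem 2 is a nonlinear, geometric instance of that mechanism.

### 1.3. Main ideas and organization

**A velocity field adapted to the boundary.** The pseudoconformal law compares the momentum of $u$ with the field $b=x/t$. In a domain, both $u$ and $V$ produce boundary terms, and both are favorable when $b\cdot n\le0$. This holds in class (E). In class (C) one has $x\cdot n\ge0$, which is the wrong sign. We restore the sign by tilting $x/t$ towards the interior of the cone. The tilted field has acceleration of size $t^{\theta-2}$, which costs $\int t^{2\theta-2}\,dt$ in the energy. This integral converges exactly when $\theta<\frac12$.

**Convergence of the profile.** In the variable $y=x/t$ the domain moves, and the phase is controlled only in $\dot H^1$. At a well-chosen time $T$, we truncate the profile at height $T^{1/2}$ and at distance $T^{-1/2}$ from the boundary of the cone. The result is an admissible test function at all later times, and it carries almost all of the mass.

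**Gliding waves.** For $\theta>\frac12$ the same energy grows slowly. This suffices to build an approximate Airy wave for the potential of an arbitrary solution $u$, with an integrable error. Its scalar product with $u$ is then almost conserved.

Section 2 treats the Cauchy problem, and Section 3 proves the energy estimate. Theorems 1 and 2 are proved in Sections 4 and 5.

## 2. The domains and the Cauchy problem

### 2.1. Notations

We write $\|\cdot\|_p$ for the $L^p$ norm, $\langle u,v\rangle=\int u\bar v$, and
$$\rho=|u|^2,\qquad j=\operatorname{Im}(\bar u\nabla u),\qquad \Omega_t=t^{-1}\Omega,\qquad \nabla b:\mathsf T=\sum_{k,l}\partial_kb_l\,\mathsf T_{kl}.$$
For $G=\Omega$ or $G=\Omega_\infty$, let $\dot H^1(G)=\{\eta\in L^6(G):\nabla\eta\in L^2(G)\}$. We use two standard facts.

**Extension.** There is a linear extension operator $\dot H^1(G)\to\dot H^1(\mathbb R^3)$, bounded for the norm $\|\nabla\eta\|_2$. In particular $\|\eta\|_6\lesssim\|\nabla\eta\|_2$. Above a graph we use vertical reflection, which also preserves $\|\eta\|_\infty$, $\|\nabla\eta\|_6$ and $\|\langle x\rangle^{1/4}\nabla\eta\|_2$ up to constants.

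For $F\in L^{6/5}(G)$, let $\mathcal N_GF\in\dot H^1(G)$ be the solution of
$$\int_G\nabla\mathcal N_GF\cdot\nabla\eta=\int_GF\eta\qquad\text{for all }\eta\in\dot H^1(G).$$
Then $\|\nabla\mathcal N_GF\|_2\lesssim\|F\|_{6/5}$. The potential in (1.1) is $V=\mathcal N_\Omega\rho$.

**Elliptic regularity.** The Dirichlet Laplacian on $\Omega$ has domain $H^2\cap H^1_0$, and
$$\|\nabla^2\mathcal N_GF\|_2+\|\nabla\mathcal N_GF\|_6+\|\mathcal N_GF\|_\infty\lesssim\|F\|_{6/5}+\|F\|_2. \tag{2.1}$$
This is classical for smooth exterior domains. On a bounded convex domain, solutions $w$ of the Dirichlet and Neumann problems satisfy $\|\nabla^2w\|_2\le\|\Delta w\|_2$ [G, Sections 3.1–3.2]. The unbounded convex case follows by exhaustion and Sobolev embedding.

### 2.2. Global well-posedness

**Proposition 2.1.** *Let $\lambda\ge0$. Equation (1.1) is globally well posed in $H^1_0$ and in $\Sigma$, and the flow at each fixed time is a homeomorphism of $\Sigma$. The mass and the energy*
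$$E=\tfrac12\|\nabla u\|_2^2+\tfrac\lambda2\|\nabla V\|_2^2$$
*are conserved. Regularity in $H^2\cap H_0^1$ persists, and*
$$\|xu(t)\|_2\le\|xu(T)\|_2+|t-T|\sqrt{2E}. \tag{2.2}$$

*Proof.* By (2.1) and Sobolev embedding,
$$\|\mathcal N_\Omega(\bar u_1u_2)u_3\|_{H^1}\lesssim\prod_{k=1}^3\|u_k\|_{H^1},\qquad \|\Delta(Vu)\|_2\lesssim\|u\|_{H^1}^2\|u\|_{H^2}.$$
The Duhamel formula is therefore a contraction in $C_tH^1_0$ on short intervals, and $H^2$ regularity persists. The conservation laws hold for $H^2$ solutions, extend by density, and make the solution global.

For bounded Lipschitz $\varphi$ we have $\frac d{dt}\|\varphi u\|_2^2=2\int\varphi\nabla\varphi\cdot j$. Letting $\varphi$ increase to $|x|$ gives (2.2). The same computation for the difference of two solutions gives continuity of the flow in $\Sigma$. ∎

## 3. The adapted velocity field and the energy estimate

In this section $\lambda\ge0$, and $\Omega$ is of class (E), or of class (C) and of any order $\theta\in[0,1)$ with $\theta\ne\frac12$.

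### 3.1. The adapted field

For $t\ge1$, set
$$b=\frac xt+\beta e_1,\qquad \beta=2A\,t^{\theta-1}\langle x/t\rangle^\theta. \tag{3.1}$$

**Lemma 3.1.** *We have $b\cdot n\le0$ almost everywhere on $\partial\Omega$, and*
$$|\nabla b-t^{-1}I|\lesssim t^{\theta-2},\qquad|\nabla^2b|\lesssim t^{\theta-3},\qquad|\partial_tb+b\cdot\nabla b|\lesssim t^{\theta-2}\langle x/t\rangle. \tag{3.2}$$

*Proof.* The bounds follow by differentiation, since
$$\partial_tb+b\cdot\nabla b=(\theta/t+\partial_1\beta)\,\beta e_1.$$
In class (E) we have $b=x/t$, and the sign follows from star-shapedness. In class (C), $n$ is a positive multiple of $(-1,\nabla f)$. Convexity gives
$$x'\cdot\nabla f(x')\le f(2x')-f(x')\le2f_\infty(x')-f(x').$$
By (1.2), on $\partial\Omega$,
$$t\,b\cdot(-1,\nabla f)=x'\cdot\nabla f-f-t\beta\le2A\langle x'\rangle^\theta-2A(t^2+|x|^2)^{\theta/2}\le0.\qquad∎$$

**Lemma 3.2.** *Let $\mathsf S=\nabla V\otimes\nabla V-\frac12|\nabla V|^2I$. Every solution in $C(\mathbb R;\Sigma)$ satisfies, in the sense of distributions for $t>1$,*
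$$\frac d{dt}\int b\cdot j\ \ge\ \int\Big(\partial_tb\cdot j+\nabla b:\operatorname{Re}(\nabla u\otimes\nabla\bar u)+\tfrac14\nabla\operatorname{div}b\cdot\nabla\rho-\lambda\nabla b:\mathsf S\Big). \tag{3.3}$$

*Proof.* First suppose that $u$ is an $H^2$ solution. Replace $b$ by $\chi(x/L)b$, where $\chi\ge0$ is a smooth cutoff equal to one near the origin. This preserves the sign of $b\cdot n$. The operator $\mathcal B=b\cdot\nabla+\frac12\operatorname{div}b$ is skew-symmetric on $H^1_0$. Hence
$$\frac d{dt}\int b\cdot j-\int\partial_tb\cdot j=-2\operatorname{Im}\langle\partial_tu,\mathcal Bu\rangle=-\operatorname{Re}\langle\Delta u,\mathcal Bu\rangle-\lambda\int\rho\,b\cdot\nabla V.$$
Since $\nabla u=n\,\partial_nu$ on the boundary, integration by parts gives
$$-\operatorname{Re}\langle\Delta u,\mathcal Bu\rangle=\int\nabla b:\operatorname{Re}(\nabla u\otimes\nabla\bar u)+\frac14\int\nabla\operatorname{div}b\cdot\nabla\rho-\frac12\int_{\partial\Omega}b\cdot n\,|\partial_nu|^2.$$
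By (2.1), $b\cdot\nabla V$ belongs to $H^1$. Using it as a test function in the Neumann problem gives
$$-\int\rho\,b\cdot\nabla V=-\int\nabla b:\mathsf S-\frac12\int_{\partial\Omega}b\cdot n\,|\nabla V|^2.$$
Both boundary contributions are nonnegative, which proves (3.3) for the truncated field.

After integration in time, this inequality is continuous for the $C_tH^1$ topology. It therefore holds for all $H^1_0$ solutions. Finally let $L\to\infty$, using dominated convergence and $\langle x\rangle j\in L^1$. ∎

### 3.2. The modulated energy

Define
$$\mathcal K(t)=\|(-i\nabla-x/t)u(t)\|_2^2,\qquad\mathcal P(t)=\|\nabla V(t)\|_2^2.$$

**Proposition 3.3.** *Let $T\ge1$ and $\mu=\sup_{t\ge T}\|\langle x/t\rangle u(t)\|_2$, which is finite by (2.2). For $t\ge T$,*
$$t(\mathcal K+\lambda\mathcal P)(t)+\int_T^t\mathcal K(\tau)\,d\tau\le C\Big(T(\mathcal K+\lambda\mathcal P)(T)+\mu^2\max\{1,t^{2\theta-1}\}\Big), \tag{3.4}$$
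*where $C$ depends only on $A$ and $\theta$.*

*Proof.* Let $D=-i\nabla-b$ and $J=\operatorname{Re}(\bar uDu)=j-\rho b$. Consider
$$H=\tfrac12\|Du\|_2^2+\tfrac\lambda2\mathcal P=E-\int b\cdot j+\frac12\int|b|^2\rho.$$
The continuity equation gives
$$\frac d{dt}\,\frac12\int|b|^2\rho=\int\rho\,b\cdot\partial_tb+\sum_{k,l}\int j_kb_l\,\partial_kb_l.$$
We also have
$$\operatorname{Re}(D_ku\,\overline{D_lu})=\operatorname{Re}(\partial_ku\,\partial_l\bar u)-b_kj_l-b_lj_k+b_kb_l\rho.$$
Combining these identities with (3.3) yields
$$H'\le\int\Big(-\nabla b:\operatorname{Re}(Du\otimes\overline{Du})+\lambda\nabla b:\mathsf S-(\partial_tb+b\cdot\nabla b)\cdot J-\tfrac14\nabla\operatorname{div}b\cdot\nabla\rho\Big).$$

Now $\operatorname{tr}\mathsf S=-\frac12|\nabla V|^2$ and $|J|+|\nabla\rho|\le3|u||Du|$. By (3.2),
$$H'\le-\frac1t\|Du\|_2^2-\frac\lambda{2t}\mathcal P+Ct^{\theta-2}\big(H+\mu\|Du\|_2\big).$$
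Multiplying by $t$ and using Young's inequality, we obtain
$$(tH)'+\tfrac14\|Du\|_2^2\le Ct^{\theta-2}(tH)+C\mu^2t^{2\theta-2}.$$
Since $t^{\theta-2}$ is integrable, Grönwall's inequality gives (3.4) with $\|Du\|_2^2$ in place of $\mathcal K$. Finally $\big|\|Du\|_2-\mathcal K^{1/2}\big|\le\|\beta u\|_2\lesssim\mu t^{\theta-1}$, so the two forms of the estimate are equivalent. ∎

## 4. Modified scattering

We now assume the hypotheses of Theorem 1. Constants may depend on the solution.

### 4.1. The renormalized profile

Extend $u$ by zero and $V$ by the extension operator. For $y\in\mathbb R^3$ and $t\ge1$, set
$$g(y,t)=t^{\frac32}e^{-it|y|^2/2}u(ty,t),\qquad W(y,t)=tV(ty,t).$$
In $\Omega_t$ these functions satisfy
$$i\partial_tg+\frac1{2t^2}\Delta g=\frac\lambda tWg,\qquad W=\mathcal N_{\Omega_t}|g|^2. \tag{4.1}$$
We have $\|\nabla g\|_2^2=t^2\mathcal K$ and $\|\nabla W\|_2^2\lesssim t\mathcal P$. Proposition 3.3 with $T=1$ gives
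$$t^{-1/2}\|\nabla g\|_2+\|\nabla W\|_2+\|\langle y\rangle g\|_2\lesssim1,\qquad \int_1^\infty t^{-2}\|\nabla g\|_2^2\,dt<\infty. \tag{4.2}$$
In particular $\|u\|_6\lesssim\|\nabla|u|\|_2\le\mathcal K^{1/2}\lesssim t^{-1/2}$. Testing the Poisson equation against $|g|$ gives
$$\|g\|_3^3=\int_{\Omega_t}\nabla W\cdot\nabla|g|\lesssim\|\nabla g\|_2. \tag{4.3}$$

Define
$$\Theta(y,t)=\lambda\int_1^tW(y,\tau)\,\frac{d\tau}\tau,\qquad h=e^{i\Theta}g.$$
For $T\ge1$, let $G_T=\Omega_\infty$ in class (C) and $G_T=\Omega_T$ in class (E). In both cases $G_T\subset\Omega_t$ for all $t\ge T$.

**Lemma 4.1.** *There are times $T_k\to\infty$ and functions $\varphi_k\in H^1_0(G_{T_k})$ of bounded support such that*
$$\|g(T_k)-\varphi_k\|_2\to0,\qquad\|\varphi_k\|_\infty+\|\nabla\varphi_k\|_2\lesssim T_k^{1/2}.$$

*Proof.* By (4.2), there is a sequence $T=T_k\to\infty$ along which $T^{-1}\|\nabla g(T)\|_2^2\to0$. Let
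$$\tilde g=g(T)\min\{1,T^{1/2}/|g(T)|\}.$$
Then $|\tilde g|\le T^{1/2}$ and $|\nabla\tilde g|\le|\nabla g(T)|$. By (4.3),
$$\|g(T)-\tilde g\|_2^2\le T^{-1/2}\|g(T)\|_3^3\lesssim T^{-1/2}\|\nabla g(T)\|_2\to0.$$

Let $L=T^{1/2-\theta}$, and let $0\le\chi\le1$ be a smooth cutoff equal to one on the unit ball. Set $\varphi_k=\zeta\tilde g$, where $\zeta=\chi(y/L)$ in class (E) and
$$\zeta=\chi(y/L)\min\big\{1,T^{1/2}(y_1-f_\infty(y'))_+\big\}$$
in class (C). Since $|\nabla\zeta|\lesssim T^{1/2}$, the stated bounds hold. By (4.2), the mass of $g(T)$ in $\{|y|>L\}$ is $O(L^{-2})$.

In class (C) it remains to consider the region
$$|y'|\le L,\qquad T^{-1}f(Ty')<y_1<f_\infty(y')+T^{-1/2}.$$
By (1.2), its vertical sections have length $O(T^{-1/2}+T^{\theta-1}L^\theta)=O(T^{-1/2})$. The function $g(T)$ vanishes at their lower ends. By Poincaré's inequality, the mass in this region is $O(T^{-1}\|\nabla g(T)\|_2^2)$, which tends to zero. ∎

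**Proposition 4.2.** *The profile $h(t)$ converges in $L^2(\mathbb R^3)$ to a function $h_+$. It vanishes outside $\Omega_\infty$, and $\|h_+\|_2=\|u_0\|_2$.*

*Proof.* Fix $T=T_k$. For $t\ge T$, let $\eta(t)=e^{-i(\Theta(t)-\Theta(T))}\varphi_k$. On $G_T$, the function $W$ is bounded locally uniformly in time, by (2.1). Hence $\eta\in C^1([T,\infty);H^1_0(G_T))$, and $\eta$ has fixed bounded support. By (4.2) and Lemma 4.1,
$$\|\nabla\eta(t)\|_2\le\|\nabla\varphi_k\|_2+\|\varphi_k\|_\infty\|\nabla(\Theta(t)-\Theta(T))\|_2\lesssim T^{1/2}\big(1+\log(t/T)\big).$$

We test (4.1) against $\eta$. The potential terms cancel, leaving
$$\frac d{dt}\langle g,\eta\rangle=-\frac i{2t^2}\langle\nabla g,\nabla\eta\rangle.$$
Since $T\int_T^\infty t^{-2}(1+\log(t/T))^2\,dt$ is an absolute constant, the Cauchy–Schwarz inequality gives
$$\sup_{t\ge T}\big|\langle g(t),\eta(t)\rangle-\langle g(T),\varphi_k\rangle\big|\lesssim\Big(\int_T^\infty t^{-2}\|\nabla g\|_2^2\,dt\Big)^{1/2}.$$
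The right side tends to zero as $k\to\infty$.

By Lemma 4.1, we may replace $\varphi_k$ by $g(T)$ in both scalar products, at a cost of $o(1)$. Thus
$$\langle h(t),h(T_k)\rangle=\|u_0\|_2^2+o(1),\qquad\text{uniformly in }t\ge T_k.$$
Mass conservation now gives $\sup_{t\ge T_k}\|h(t)-h(T_k)\|_2\to0$, so $h(t)$ converges. Each point outside $\overline{\Omega_\infty}$ lies outside $\Omega_t$ for large $t$, which gives the statement on the support. ∎

### 4.2. Asymptotics of the phase

**Lemma 4.3.** *There is $\phi_\infty\in\dot H^1(\Omega_\infty)$ such that, for every ball $B$ centered at the origin,*
$$\|W(t)-\phi_\infty\|_{L^2(\Omega_\infty\cap B)}\lesssim_Bt^{-1/30}. \tag{4.4}$$
*Moreover, $\int_{\Omega_\infty}\nabla\phi_\infty\cdot\nabla\eta=\int|h_+|^2\eta$ for all $\eta\in C_c^\infty(\mathbb R^3)$.*

*Proof.* Let $\psi$ be real and supported in $\Omega_\infty\cap B$, with $\|\psi\|_2=1$. Let $Z=\mathcal N_{\Omega_\infty}\psi$, extended to $\mathbb R^3$. We claim that
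$$\|Z\|_\infty+\|\nabla Z\|_6+\|\langle y\rangle^{1/4}\nabla Z\|_2\lesssim_B1. \tag{4.5}$$
The first two bounds follow from (2.1).

For the third, let $w=\min\{\langle y\rangle,N\}^{1/4}$ and work on $\Omega_\infty$. Testing the equation against $w^2Z$ gives
$$\|\nabla(wZ)\|_2^2=\int w^2\psi Z+\|Z\nabla w\|_2^2.$$
Hardy's inequality along the rays of the cone gives
$$\|Z\nabla w\|_2\le\tfrac14\|wZ/|y|\|_2\le\tfrac12\|\nabla(wZ)\|_2.$$
Hence $\|w\nabla Z\|_2\lesssim_B1$, and (4.5) follows as $N\to\infty$.

The two Neumann problems give
$$\int W\psi=\int_{\Omega_\infty}\nabla W\cdot\nabla Z,\qquad\int|g|^2Z=\int_{\Omega_t}\nabla W\cdot\nabla Z.$$
For $L\ge1$, the symmetric difference $\Omega_t\triangle\Omega_\infty$ meets $\{|y|\le L\}$ in a set of measure $O(t^{-1/2}L^3)$. By (4.2), (4.5) and Hölder's inequality, with $L=t^{2/15}$,
$$\Big|\int W\psi-\int|g|^2Z\Big|\lesssim\|\nabla Z\|_{L^2(\Omega_t\triangle\Omega_\infty)}\lesssim_Bt^{-1/6}L+L^{-1/4}\lesssim t^{-1/30}.$$

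The zero extension of $g$ satisfies the continuity equation in all of $\mathbb R^3$. Using (4.2) and (4.3),
$$\Big|\frac d{dt}\int|g|^2Z\Big|=t^{-2}\Big|\int\nabla Z\cdot\operatorname{Im}(\bar g\nabla g)\Big|\le t^{-2}\|\nabla Z\|_6\|g\|_3\|\nabla g\|_2\lesssim_Bt^{-4/3}.$$
It follows that $\big|\int(W(t)-W(t'))\psi\big|\lesssim_Bt^{-1/30}$ for $t'\ge t$. Taking the supremum over $\psi$ proves (4.4).

By (4.2), $W(t)$ also converges to $\phi_\infty$ weakly in $\dot H^1(\Omega_\infty)$. The last assertion follows by passing to the limit in $\int_{\Omega_t}\nabla W\cdot\nabla\eta=\int|g|^2\eta$. Here $|g|^2\to|h_+|^2$ in $L^1$, and the measure of $(\Omega_t\triangle\Omega_\infty)\cap\operatorname{supp}\eta$ tends to zero. ∎

*Proof of Theorem 1.* By (4.4), $\Theta(t)-\lambda\phi_\infty\log t$ converges in $L^2(\Omega_\infty\cap B)$, for every $B$, to a real function $\Theta_\infty$. Set $h_\infty=e^{-i\Theta_\infty}h_+$. Proposition 4.2 and dominated convergence give
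$$\|g(t)-e^{-i\lambda\phi_\infty\log t}h_\infty\|_2\to0,$$
which is (1.4). Since $|h_\infty|=|h_+|$, Lemma 4.3 gives (1.3). ∎

## 5. Gliding waves

Fix $\frac12<\theta\le\frac58$. Then $\alpha=\frac{2-\theta}3$ satisfies
$$\tfrac{11}{24}\le\alpha<\tfrac12,\qquad 0<1-2\alpha\le\tfrac1{12},\qquad 2\theta-1\le\tfrac14.$$

### 5.1. The domain

Choose a smooth function $\kappa\ge0$ on $\mathbb R$ with $\int\kappa<\frac\pi2$, such that $\kappa(s)=0$ for $s\le0$ and $\kappa(s)=s^{\theta-2}$ for large $s$. In the $(x_1,x_2)$-plane, set
$$\vartheta(s)=\int_s^\infty\kappa,\qquad\tau=(-\sin\vartheta,\cos\vartheta),\qquad\nu=(\cos\vartheta,\sin\vartheta),\qquad\Gamma(s)=\int_0^s\tau.$$
Then $\tau'=\kappa\nu$ and $\nu'=-\kappa\tau$. The curve $\Gamma$ is a graph $x_1=f(x_2)$, with $f'=-\tan\vartheta$. Thus $f$ is smooth, convex and Lipschitz.

We have $f=f_\infty$ for $x_2\le0$. For $x_2\ge0$ we have $f_\infty=0$ and $|f|\lesssim\langle x_2\rangle^\theta$. Hence $\Omega=\{x_1>f(x_2)\}$ is of class (C) and order $\theta$.

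For large $t$, we use the coordinates $x=(\Gamma(s)+z\nu(s),x_3)$ on the collar
$$t/2<s<3t,\qquad|x_3|<3t,\qquad0<z<2t^{2/3}.$$
The differential of this map is within $O(t^{\theta-1})$ of a constant isometry. The map is therefore a diffeomorphism onto a subset of $\Omega$, with Jacobian $1-\kappa z$. On the collar $\kappa\simeq t^{-3\alpha}$, and
$$\begin{aligned}\Delta&=(1-\kappa z)^{-2}\partial_s^2+(1-\kappa z)^{-3}\kappa'z\,\partial_s+\partial_z^2-\frac{\kappa}{1-\kappa z}\partial_z+\partial_3^2\\&=\partial_s^2+\partial_3^2+\partial_z^2+2\kappa z\,\partial_s^2+O(\kappa^2z^2)\partial_s^2+O(\kappa z/t)\partial_s+O(\kappa)\partial_z.\end{aligned} \tag{5.1}$$

In this section $y=(y_2,y_3)=(s,x_3)/t$ and $Q=[1,2]\times[-1,1]$.

### 5.2. The approximate gliding wave

Let $a$ be the normalized ground state of $-\partial_\xi^2+\xi$ on $(0,\infty)$, with $a(0)=0$, and let $\omega$ be its eigenvalue. Thus $a$ is a multiple of $\mathrm{Ai}(\xi-\omega)$, and it decays faster than any exponential together with its derivatives. For $y\in Q$, the centrifugal force and the associated width are
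$$F=\kappa(ty_2)y_2^2=y_2^\theta\,t^{\theta-2},\qquad w=(2F)^{-1/3}=(2y_2^\theta)^{-1/3}\,t^\alpha.$$
Define
$$B(y,z,t)=w^{-1/2}a(z/w)\exp\Big(\frac{i\alpha z^2}{2t}-\frac{i\omega t}{2(1-2\alpha)w^2}\Big).$$

The amplitude $\mathsf a=w^{-1/2}a(z/w)$ satisfies
$$\partial_t\mathsf a+\frac\alpha t\Big(z\partial_z+\frac12\Big)\mathsf a=0,\qquad\Big(-\frac12\partial_z^2+Fz\Big)\mathsf a=\frac\omega{2w^2}\,\mathsf a.$$
Since $\partial_t(t/w^2)=(1-2\alpha)/w^2$, it follows that
$$\Big(i\partial_t+\frac12\partial_z^2-Fz\Big)B=\frac{\alpha(1-\alpha)z^2}{2t^2}\,B. \tag{5.2}$$
For $y\in Q$ and $k\le2$, we also have
$$t^{-k/12}|\nabla_y^kB|+t^\alpha|\partial_zB|\lesssim t^{-\alpha/2}e^{-z/t^\alpha}. \tag{5.3}$$

Let $T$ be large. Suppose that $u$ is a solution of (1.1) satisfying
$$t\|\nabla V(t)\|_2^2\le C_0t^{1/4}\qquad\text{for }t\ge T. \tag{5.4}$$
Let $W(y,\zeta,t)$ be the value of $tV$ at the point with coordinates $(s,x_3,z)=(ty,t\zeta)$. By (5.4), $\|\nabla_{y,\zeta}W\|_2\lesssim t^{1/8}$ on the rescaled collar.

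Fix a smooth function $\eta$ of integral one, compactly supported in $\{|y|<1,\ 0<\zeta<1\}$. With $\ell=t^{-1/3}$, set
$$W^\flat(y,t)=\ell^{-3}\iint\eta\Big(\frac{y-y'}\ell,\frac\zeta\ell\Big)W(y',\zeta,t)\,dy'\,d\zeta,\qquad\Theta=\lambda\int_T^tW^\flat(y,t')\,\frac{dt'}{t'}.$$

**Lemma 5.1.** *For $t\ge T$,*
$$\sup_{0\le\zeta\le\ell}\|W(\cdot,\zeta)-W^\flat\|_{L^2(Q)}\lesssim t^{-1/24},\qquad\|\nabla\Theta\|_{L^4(Q)}\lesssim t^{11/24},\qquad\|\nabla^2\Theta\|_{L^2(Q)}\lesssim t^{5/8}. \tag{5.5}$$

*Proof.* Changing $\zeta$ by at most $\ell$ changes $W(\cdot,\zeta)$ by at most $\ell^{1/2}\|\partial_\zeta W\|_2$ in $L^2_y$. Translating $y$ by at most $\ell$ changes it by at most $\ell\|\nabla_yW(\cdot,\zeta)\|_{L^2_y}$. The average of the latter quantity over $0<\zeta<\ell$ is at most $\ell^{1/2}\|\nabla_yW\|_2$. The first bound follows, since $\ell^{1/2}t^{1/8}=t^{-1/24}$.

Next, Young's inequality in $y$ and the Cauchy–Schwarz inequality in $\zeta$ give
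$$\|\nabla W^\flat\|_{L^4(Q)}\lesssim\ell^{-1}t^{1/8},\qquad\|\nabla^2W^\flat\|_{L^2(Q)}\lesssim\ell^{-3/2}t^{1/8}.$$
Integrating in time gives the other two bounds. ∎

Fix $\varphi\in C_c^\infty(\operatorname{int}Q)$ with $\|\varphi\|_2=1$. Fix a smooth cutoff $\chi$ equal to one on $[0,\frac12]$ and to zero on $[1,\infty)$. Define
$$\Psi=t^{-1}e^{it|y|^2/2}\,\psi,\qquad\psi=\chi(z/t^{2/3})\,B(y,z,t)\,\varphi(y)\,e^{-i\Theta(y,t)}. \tag{5.6}$$
Then $\Psi\in C_t(H^2\cap H^1_0)\cap C^1_tL^2$. The formula for the Jacobian gives $\|\Psi(t)\|_2=1+O(t^{-2\alpha})$. Since $\Theta(T)=0$, the function $\Psi(T)$ does not depend on $u$.

**Proposition 5.2.** *Let $\delta=\min\{\frac1{24},1-2\alpha\}$, and assume (5.4). Then*
$$\big\|(i\partial_t+\tfrac12\Delta-\lambda V)\Psi\big\|_2\le Ct^{-1-\delta}\qquad\text{for }t\ge T,$$
*where $C$ depends on $\lambda$, $C_0$ and the fixed choices above, but not on $T$ or $u$.*

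*Proof.* We estimate in $L^2(dy\,dz)$. By (5.3), each power of $z$ costs a factor $t^\alpha$, and the terms in which $\chi$ is differentiated decay faster than any power of $t$. By (5.3) and (5.5),
$$\|\nabla_y\psi\|\lesssim t^{11/24},\qquad\|\nabla_y^2\psi\|\lesssim t^{11/12},\qquad\|\partial_z\psi\|\lesssim t^{-\alpha}.$$

Conjugation by $t^{-1}e^{it|y|^2/2}$ acts as follows:
$$\partial_s\ \mapsto\ iy_2+t^{-1}\partial_{y_2},\qquad i\partial_t+\tfrac12(\partial_s^2+\partial_3^2)\ \mapsto\ i\partial_t+\frac1{2t^2}\Delta_y.$$
On the right, $\partial_t$ is taken at fixed $(y,z)$. In particular, the term $\kappa z\,\partial_s^2$ of $\frac12\Delta$ becomes
$$-Fz+\kappa z\big(2iy_2t^{-1}\partial_{y_2}+it^{-1}+t^{-2}\partial_{y_2}^2\big).$$
By (5.1) and (5.2), the error consists of the following terms.

1. The right side of (5.2) contributes $O(t^{2\alpha-2})$.
2. The tangential Laplacian contributes $t^{-2}\|\Delta_y\psi\|=O(t^{-13/12})$.
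3. The part of $\kappa z\,\partial_s^2$ other than $-Fz$ contributes $O(t^{-1-2\alpha+11/24})=O(t^{-35/24})$.
4. The last three terms of (5.1) contribute $O(t^{-4\alpha}+t^{-1-2\alpha})=O(t^{-11/6})$.
5. The potential and the time derivative of $\Theta$ contribute $\lambda t^{-1}\big(W^\flat-W(y,z/t)\big)\psi$.

On the support of $\psi$ we have $z/t\le\ell$. By (5.3), $\sup_y|\psi|$ is bounded in $L^2(dz)$. The first estimate of (5.5) therefore bounds the fifth term by $O(t^{-1-1/24})$. ∎

### 5.3. Persistence of the gliding mass

*Proof of Theorem 2.* Write $\Psi_T=\Psi(T)$. We first check that
$$\|\langle x/T\rangle\Psi_T\|_2\lesssim1,\qquad\|(-i\nabla-x/T)\Psi_T\|_2\lesssim T^{-3/8},\qquad\|\Psi_T\|_{12/5}^2\lesssim T^{-3/8}. \tag{5.7}$$
The first bound is clear.

For the second, the gradient of the phase $(s^2+x_3^2)/(2T)$ equals
$$T^{-1}\big(s(1-\kappa z)^{-1}\tau+x_3e_3\big).$$
Since $|\Gamma(s)-s\tau(s)|\le\int_0^s\sigma\kappa(\sigma)\,d\sigma\lesssim s^\theta$, this vector differs from $x/T$ by $O(T^{\theta-1}+z/T)$. By (5.3), the derivatives of $\psi$ contribute $O(T^{-\alpha})$. Each of $T^{\theta-1}$, $T^{\alpha-1}$ and $T^{-\alpha}$ is at most $T^{-3/8}$.

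For the third, (5.3) gives $\|\Psi_T\|_{12/5}^2\lesssim T^{-(2+\alpha)/6}\le T^{-3/8}$.

Now consider the open set
$$\mathcal V_T=\bigcup_{0<c\le2\sqrt M}\big\{v\in\Sigma:\|v-c\Psi_T\|_\Sigma<c/T\big\}.$$
Let $u$ be a solution with $u(T)\in\mathcal V_T$, and let $c$ be a corresponding parameter. The constants below may depend on $M$ and $\lambda$, but not on $T$, $c$ or $u$.

By (5.7) and $\|\nabla V\|_2\lesssim\|u\|_{12/5}^2$, we have
$$T(\mathcal K+\lambda\mathcal P)(T)\lesssim T^{1/4},\qquad E\lesssim1.$$
By (2.2), also $\sup_{t\ge T}\|\langle x/t\rangle u(t)\|_2\lesssim1$. For $\lambda>0$, Proposition 3.3 therefore gives (5.4), with $C_0$ independent of $T$. For $\lambda=0$ we have $\Theta=0$, and (5.4) is not needed.

Let $\Psi$ be the wave (5.6) associated with $u$. The operator $\frac12\Delta-\lambda V$ is symmetric, so Proposition 5.2 gives
$$\Big|\frac d{dt}\langle u,\Psi\rangle\Big|=\big|\langle u,(i\partial_t+\tfrac12\Delta-\lambda V)\Psi\rangle\big|\lesssim c\,t^{-1-\delta}.$$
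Hence $\langle u(t),\Psi(t)\rangle=c(1+O(T^{-\delta}))$ for all $t\ge T$. Mass conservation gives $\|u(t)\|_2=c(1+O(T^{-\delta}))$. Expanding the square, we conclude that
$$\sup_{t\ge T}\|u(t)-c\Psi(t)\|_2^2\lesssim c^2T^{-\delta}.$$

By (5.3), the mass of $\Psi(t)$ in $\{z>Rt^\alpha\}$ is $O(e^{-2R})$. Also $\operatorname{dist}(x,\partial\Omega)\le z$. Choosing $R$ and $T$ large therefore gives (1.5).

Let $\mathcal U$ be the preimage of $\mathcal V_T$ under the flow from time $0$ to time $T$. By Proposition 2.1, it is open and has $0$ in its closure. The data $u(T)=c\Psi_T$ realize every mass in $(0,M]$.

Finally, let $L_t=\{y:\operatorname{dist}(ty,\partial\Omega)\le Rt^\alpha\}$. Every $y\notin\partial\Omega_\infty$ lies outside $L_t$ for large $t$. By dominated convergence, $\int_{L_t}|h|^2\to0$ for each $h\in L^2(\mathbb R^3)$. Restricting the norm in (1.6) to $tL_t$ and using (1.5) completes the proof. ∎
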